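\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
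\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newenvironment{altproof}[1]
{\par\medskip\noindent{\em Proof of {#1}}.}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.4cm}}

\begin{document}

\title{Vortex streets along geodesics on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every closed Riemannian surface the Kirchhoff-Routh Hamiltonian
\[
 H(p_1,\dots,p_N)=\sum_{i\ne j}\Ga_i\Ga_jG(p_i,p_j)-\sum_{j}\Ga_j^2h(p_j,p_j),\qquad \Ga_j=(-1)^j,
\]
is shown to have a critical point for all large even $N$. There is no assumption on the topology or on the metric. For the Dirichlet Green function we obtain a critical point for all large $N$ on every compact surface with boundary other than the disc, and in every smooth convex planar domain. These vortex strengths are resonant for $N\ge5$, and the previous results without symmetry stop at $N=4$. The critical points persist under $\cC^1$ perturbations of $H$. As $N\to\infty$ the vortices line up, with equal spacing, along a simple closed geodesic or along a geodesic chord orthogonal to the boundary. Every nondegenerate simple geodesic is such a limit, and every such limit is a geodesic.
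\end{abstract}

\section{Introduction}\label{sec:intro}
Consider a smooth, compact, connected Riemannian surface $(\Si,g)$. It may have a boundary and need not be orientable. If $\pa\Si=\emptyset$, let $G$ be the solution of
\[
 -\Delta_gG(p,\cdot)=\de_p-\frac1{\vol_g(\Si)},\qquad \int_\Si G(p,\cdot)\,dv_g=0 .
\]
Otherwise let $G$ be the Dirichlet Green function. In both cases write $G=-\frac1{2\pi}\log d_g-h$. On the space $\cF_N\Si$ of $N$-tuples of distinct interior points we have the Kirchhoff-Routh Hamiltonian
\begin{equation}\label{eq:ham}
 H(p_1,\dots,p_N)=\sum_{i\ne j}\Ga_i\Ga_jG(p_i,p_j)-\sum_{j=1}^N\Ga_j^2h(p_j,p_j).
\end{equation}
Its critical points are the equilibria of $N$ point vortices with strengths $\Ga_1,\dots,\Ga_N$. Our subject is the case
\begin{equation}\label{eq:alt}
 \Ga_j=(-1)^j,\qquad j=1,\dots,N .
\end{equation}
Unit strengths describe quantized vortices. They also govern the concentration points of nodal solutions of the sinh-Poisson and Lane-Emden equations. For even $N$ the total circulation vanishes, as it must for a flow without background vorticity on a closed surface.

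Ahmedou, Bartsch and Fiernkranz \cite{ABF} found a critical point of $H$, and of a large class of related Hamiltonians, on closed surfaces other than $S^2$ and $\R P^2$. They assume
\begin{equation}\label{eq:nonres}
 \sum_{i,j\in A,\ i\ne j}\Ga_i\Ga_j\ne0\qquad\text{for every $A\subset\{1,\dots,N\}$ with $|A|\ge2$.}
\end{equation}
For the strengths \eqref{eq:alt} this fails as soon as $N\ge5$, since the sum vanishes for three vortices of one sign and one of the other. The failure reflects a real loss of compactness. Three equal vortices at the vertices of an equilateral triangle, with an opposite vortex at the center, form a planar equilibrium whose energy does not depend on its size. The Adler-Moser polynomials give infinitely many such collapsing clusters; see \cite{Clarkson}.

The same barrier is met in bounded planar domains. For \eqref{eq:alt}, equilibria were found in \cite{BaPi07} for $N=2$, and in \cite{BPW,BP15} for $N=3,4$. Bartsch, Pistoia and Weth \cite{BPW} treat every $N$ if the domain has an axis of symmetry; see also \cite{Kuhl15}. Kuhl \cite{Kuhl16} allows arbitrary $N$ and arbitrary smooth domains, but his conditions exclude \eqref{eq:alt}. He also suggests that the vortices of an alternating equilibrium should be aligned, and leaves this open. Free vortices of one sign are treated in \cite{dPKM,DE}. To our knowledge no equilibrium with the strengths \eqref{eq:alt} and $N\ge5$ was known in a general convex domain or on a general closed surface.

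From now on we assume \eqref{eq:alt}. A \emph{curve} is either a closed curve $c:\R/\Z\to\Si\setminus\pa\Si$, or an arc $c:[0,1]\to\Si$ which meets $\pa\Si$ exactly at its end points. A \emph{simple geodesic} is an injective curve which is a geodesic of constant speed and, if it is an arc, is orthogonal to $\pa\Si$ at both ends. In the latter case we also speak of an \emph{orthogonal chord}. Whenever closed curves are considered, $N$ is even.

Fix a smooth embedding $\Si\subset\R^d$ and put $t_j=(j-\frac12)/N$. We measure the distance of $p\in\cF_N\Si$ from a closed curve $c$ by
\[
 D_N(p,c)=\max_j|p_j-c(t_j)|+N\max_j\big|(p_{j+1}-p_j)-(c(t_{j+1})-c(t_j))\big| ,
\]
with indices modulo $N$. For an arc the second maximum runs over $1\le j<N$, and we add the term $N\sum_{j\in\{1,N\}}|\dist(p_j,\pa\Si)-\dist(c(t_j),\pa\Si)|$.

A compact set $\cC$ of critical points of $H$ is \emph{stable} if, for every neighborhood $U$ of $\cC$, every function sufficiently close to $H$ in $\cC^1(U)$ has a critical point in $U$. This is not dynamical stability. Let $\cK$ be a nonempty $\cC^1$-compact set of simple geodesics, all closed or all arcs. We say that $\cK$ \emph{carries vortex streets} if for all large $N$ there is a nonempty stable compact set $\cC_N$ of critical points of $H$ such that
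\[
 \max_{p\in\cC_N}\ \min_{\ga\in\cK}D_N(p,\ga)\to0\qquad\text{as $N\to\infty$.}
\]

\begin{Thm}\label{thm:closed}
On every closed surface $(\Si,g)$ some compact set of simple closed geodesics carries vortex streets. In particular, there is $N_0$ such that $H$ has a critical point for every even $N\ge N_0$.
\end{Thm}

\begin{Thm}\label{thm:boundary}
Suppose that $\pa\Si\ne\emptyset$ and that one of the following holds.
\begin{itemize}
\item[a)] $\Si$ is not homeomorphic to a disc.
\item[b)] $\Si$ is the closure of a smooth bounded domain $\Om\subset\R^2$, and every open segment of length $\operatorname{diam}\Om$ with end points on $\pa\Om$ lies in $\Om$. This is true if $\Om$ is convex.
\end{itemize}
Then some compact set of orthogonal chords carries vortex streets. In particular, there is $N_0$ such that $H$ has a critical point for every $N\ge N_0$.
\end{Thm}

\begin{Rem}\label{rem:main}
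a) The geodesics in Theorem~\ref{thm:closed} are the shortest noncontractible ones if $\Si$ is not a sphere. On a sphere they are of mountain pass type. In Theorem~\ref{thm:boundary}~a) they are the shortest arcs which cannot be deformed into $\pa\Si$, and in b) they are the diameters. They may be degenerate and need not be isolated.

b) Theorem~\ref{thm:closed} remains true if one adds $\sum_{j\ \mathrm{even}}V_+(p_j)+\sum_{j\ \mathrm{odd}}V_-(p_j)$ to $H$, with arbitrary $V_\pm\in\cC^\infty(\Si)$. The geodesics are then those of the metric $e^{2\pi(V_++V_-)}g$; see Remark~\ref{rem:weights}.

c) The number $N_0$ depends on $(\Si,g)$. We do not settle the range $5\le N<N_0$, odd $N$ on closed surfaces, or arbitrary nonconvex simply connected domains.
\end{Rem}

The next theorem describes the relation between equilibria and geodesics in both directions. A simple geodesic is \emph{nondegenerate} if the second variation of length is nondegenerate on normal variations; for a chord the ends move freely in $\pa\Si$. The set $\cK$ is \emph{locally minimizing} if it consists of all constant speed curves of least length in some $\cC^0$-neighborhood $\cU$ of $\cK$.

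\begin{Thm}\label{thm:geodesics}
Let $\Si$ be any compact connected surface.
\begin{itemize}
\item[a)] Every locally minimizing compact set of simple geodesics carries vortex streets.
\item[b)] If $\ga$ is a nondegenerate orthogonal chord, then $\{\ga\}$ carries vortex streets. If $\ga$ is a nondegenerate simple closed geodesic, then so does $\{\ga(\cdot+s):s\in\R/\Z\}$.
\item[c)] Let $c$ be an injective regular $\cC^1$ curve, transversal to $\pa\Si$ if it is an arc. If $D_N(p^N,c)\to0$ for critical points $p^N$ of $H$ along a sequence $N\to\infty$, then $c$ is a simple geodesic.
\end{itemize}
\end{Thm}

\begin{Rem}\label{rem:geodesics}
a) On a closed orientable surface of positive genus, the shortest curves in the free homotopy class of a noncontractible simple closed curve are simple \cite{FHS}. There are infinitely many such classes. By Theorem~\ref{thm:geodesics}~a), the number of equilibria which are distinct as subsets of $\Si$ therefore tends to infinity as $N\to\infty$, $N$ even.

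b) Bos \cite{Bos} gave a nonconvex planar domain without orthogonal chords. By Theorem~\ref{thm:geodesics}~c), vortex streets in our sense cannot exist in every disc, so some hypothesis is needed in Theorem~\ref{thm:boundary}.
\end{Rem}

The proofs rest on the observation that for many alternating vortices $p_j=c(t_j)$ the function $\frac{2\pi}NH$ behaves, up to a constant, like
\begin{equation}\label{eq:E}
 E(c)=\int_0^1\log|\dot c|_g\,dt .
\end{equation}
The critical points of $E$ are the geodesics of constant speed. We fix a bounded number of the vortices and solve for the others. The gradient of the reduced function converges to that of a function on geodesic polygons. All this takes place in a region without collisions, which is why \eqref{eq:nonres} plays no role.

Geodesics are known to appear in vortex dynamics as paths of fast dipoles \cite{Kimura,Gustafsson}, and Bartsch and Pistoia \cite{BP26} recently constructed periodic dipoles near nondegenerate closed geodesics. Our solutions are at rest, and the limit is $N\to\infty$. They are closer in spirit to Allen-Cahn interfaces near minimal hypersurfaces \cite{PR}. The use of polygons is taken from Morse theory \cite{Milnor}. Cancellation between neighbors in an alternating row was used in \cite{BPW,Kuhl16} to bound $H$ on lines. The scheme of comparing a lattice energy with its continuum limit through a consistency estimate and a Fourier stability estimate is familiar from the Cauchy-Born rule \cite{EM}.

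Finally we mention an application. Let $\Om\subset\R^2$ be a smooth bounded domain which is convex or multiply connected. The reductions in \cite{BaPi07,BPW} turn a stable set of critical points of $H$ into solutions of
\[
 -\Delta u=\la\sinh u\ \text{ in $\Om$},\qquad u=0\ \text{ on $\pa\Om$},
\]
for small $\la>0$, such that $\la\sinh u\rightharpoonup8\pi\sum_j(-1)^j\de_{p_j}$ along a sequence $\la\to0$, with $p$ in that set. Theorem~\ref{thm:boundary} thus gives, for every $N\ge N_0$, nodal solutions with $N$ distinct bubbles of alternating sign near an orthogonal chord. On closed surfaces, Remark~\ref{rem:main}~b) supplies the stable critical set required in \cite[Theorem~1.1]{Figueroa} for equal intensities and smooth weights. The sign conditions of that theorem have to be checked separately.

\section{The polygons for the existence theorems}\label{sec:polygons}
Let $f$ be a smooth function on a manifold $Y$. We call a compact set $B\subset Y$ an \emph{index neighborhood} for $f$ if, for some Riemannian metric, $B$ is an isolating neighborhood for the flow of $-\nabla f$ and its Conley index has nontrivial \v Cech cohomology with coefficients in $\Z_2$; see \cite{Conley}. A compact set $K\subset Y$ is \emph{essential} for $f$ if every neighborhood of $K$ contains an index neighborhood.

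\begin{Lem}\label{lem:conley}
Let $B$ be an index neighborhood for $f$.
\begin{itemize}
\item[a)] $B$ is an index neighborhood for every smooth $\wt f$ such that $d\wt f-df$ is sufficiently small on $B$. The critical points of $f$ in $B$ form a nonempty stable compact set.
\item[b)] Let $\Pi:X\to Y$ be a submersion with a smooth section $\si$, and let $f=\Phi\circ\si$ with $\Phi:X\to\R$ smooth. Suppose that each $\si(y)$ is a nondegenerate critical point of $\Phi|_{\Pi^{-1}(y)}$. Then every neighborhood of $\si(B)$ contains an index neighborhood for $\Phi$.
\end{itemize}
\end{Lem}

\begin{proof}
a) The first claim is the continuation property of the Conley index. An index neighborhood contains a complete trajectory, hence a critical point. So does $B$ for a $\cC^1$ function close to $f$, since otherwise its smooth approximations would have no critical point in $B$. Let $\cC$ be the critical set of $f$ in $B$, let $U$ be a neighborhood of $\cC$, and let $\chi\in\cC_c^\infty(U)$ be equal to $1$ near $\cC$. If $\wt f$ is close to $f$ in $\cC^1(U)$, then $f+\chi(\wt f-f)$ has a critical point in $B$. This point is close to $\cC$, so it is a critical point of $\wt f$.

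b) By the Morse lemma with parameters, $\Phi=f(y)+|v_+|^2-|v_-|^2$ near $\si(B)$, where $(v_+,v_-)$ lies in a sum $E_+\oplus E_-$ of Euclidean vector bundles over $Y$. Use metric connections to define a Riemannian metric on the total space. Then the flow of $-\nabla\Phi$ covers that of $-\nabla f$, contracts $|v_+|$ and expands $|v_-|$. Hence $\{y\in B,\ |v_\pm|\le r\}$ is isolating for small $r$. Its index is the Thom space of $E_-$ over an index pair in $B$, and the Thom isomorphism gives the claim.
\end{proof}

\begin{Lem}\label{lem:essential}
Let $V\subset Y$ be open, and let $K=\{y\in V:f(y)=\la,\ df(y)=0\}$ be compact and nonempty. Then $K$ is essential in each of the following cases.
\begin{itemize}
\item[(i)] $f\ge\la$ on $V$, or $f\le\la$ on $V$.
\item[(ii)] Every neighborhood of $K$ contains a path whose end points lie in different components of $V\cap\{f<\la\}$.
\end{itemize}
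\end{Lem}

\begin{proof}
Let $V_1\subset\operatorname{int}V_2$ be arbitrarily small compact neighborhoods of $K$ in $V$.

(i) By Sard's theorem there is a small $\eps>0$ such that $B=V_2\cap\{|f-\la|\le\eps\}$ is a compact manifold with boundary, contained in $\operatorname{int}V_2$, with $\nabla f$ transversal to $\pa B$. Then $(B,\emptyset)$ or $(B,\pa B)$ is an index pair. Both have nontrivial cohomology.

(ii) For small $\eps$, $|\nabla f|$ has a positive lower bound, independent of $\eps$, on $(V_2\setminus\operatorname{int}V_1)\cap\{|f-\la|\le\eps\}$. Decreasing $\eps$, we may assume that no piece of a trajectory in $\{|f-\la|\le\eps\}$ joins $V_1$ to $\pa V_2$. Take a path $\beta$ as in (ii) inside $V_1\cap\{f<\la+\eps\}$. Choose regular values $\la-\eps<\la_-<\la<\la_+<\la+\eps$ such that $f<\la_+$ on $\beta$ and $f<\la_-$ at its end points.

Let $B\subset V_2$ be the set of points in $\{f\ge\la_-\}$ which are reached in nonnegative time from $V_1\cap\{f\le\la_+\}$, and let $B_-=B\cap\{f=\la_-\}$. The set $B$ is compact because trajectories in $B$ spend a bounded time outside $V_1$. They leave $B$ exactly through $B_-$. A complete trajectory in $B$ has its limit sets in $\operatorname{int}V_1\cap\{\la_-<f<\la_+\}$, so it lies in the interior of $B\setminus B_-$. Hence $(B,B_-)$ is an index pair. Some subpath of $\beta$ lies in $B$ and joins two points of $B_-$ in different components of $V\cap\{f<\la\}$. Thus $\check H^0(B)\to\check H^0(B_-)$ is not onto, and $\check H^1(B,B_-)\ne0$.
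\end{proof}

Now let $\cK$ be a compact set of simple geodesics, and let $m$ be a large integer. Put $I=\{1,\dots,m\}$ for closed curves and $I=\{1,\dots,m-1\}$ for arcs. We set
\[
 x(c)=\big(c(\nu/m)\big)_{\nu\in I}\in\Si^I,\qquad K=\{x(\ga):\ga\in\cK\}.
\]
A point $x\in\Si^I$ near $K$ defines a polygon with $m$ sides. Consecutive vertices are joined by shortest geodesics, cyclically in the closed case. In the case of arcs, $x_1$ and $x_{m-1}$ are joined to $\pa\Si$ by shortest geodesics. The lengths $\ell_1,\dots,\ell_m$ of the sides are smooth functions of $x$. We define
\[
 L=\sum_{\nu=1}^m\ell_\nu,\qquad F=\frac1m\sum_{\nu=1}^m\log\ell_\nu,\qquad Y=\{x:\ell_1=\dots=\ell_m\},
\]
and call $\cK$ \emph{essential} if $K$ is essential for $F$ for all large $m$.

\begin{Lem}\label{lem:slide}
Near $K$ the set $Y$ is a submanifold, and there is a smooth deformation retraction $\rho$ onto $Y$ along which $L$ is constant. The critical points of $L|_Y$ are the polygons in $Y$ without corners. If $K$ is essential for $L|_Y$, then it is essential for $F$.
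\end{Lem}

\begin{proof}
For $1\le\nu<m$ let $\tau^-_\nu,\tau^+_\nu$ be the unit tangents of the incoming and the outgoing side at $x_\nu$. Let $Z_\nu$ be the vector field which moves only $x_\nu$, with velocity $(\tau_\nu^-+\tau_\nu^+)/(1+\langle\tau_\nu^-,\tau_\nu^+\rangle)$. Then $d\ell_\nu[Z_\nu]=1$, $d\ell_{\nu+1}[Z_\nu]=-1$, and the other lengths do not change. So $Y$ is a submanifold and the $Z_\nu$ span a complement of $TY$. Since $dL[Z_\nu]=0$, a critical point of $L|_Y$ is a critical point of $L$, that is, a polygon without corners.

Starting at $x$, follow $\sum_\nu\beta_\nu Z_\nu$ for unit time, with the constant coefficients $\beta_\nu=\sum_{\mu\le\nu}(L(x)/m-\ell_\mu(x))$. This defines $\rho(x)\in Y$. Along $Y$ the fibers of $\rho$ are tangent to the $Z_\nu$. Hence $\ell_1,\dots,\ell_{m-1}$ are coordinates on each fiber, and $L$ is constant there. It follows that $F$ has a nondegenerate maximum on each fiber at its point in $Y$, with value $\log(L/m)$. Now apply Lemma~\ref{lem:conley}~b).
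\end{proof}

\begin{Lem}\label{lem:examples}
The sets $\cK$ in Theorem~\ref{thm:geodesics}~a) and b) are essential. Under the hypothesis of Theorem~\ref{thm:boundary}~b), the set of all diameters of $\Om$ is an essential set of orthogonal chords.
\end{Lem}

\begin{proof}
If $\cK$ is locally minimizing, then $K$ is the set of minima of $L|_Y$ in a neighborhood of $K$. Lemmas~\ref{lem:essential}~(i) and \ref{lem:slide} apply.

In the nondegenerate case $K$ is a point or a circle. It is a nondegenerate critical manifold of the energy $\sum\ell_\nu^2$, by the usual approximation with broken geodesics \cite[\S16]{Milnor}. On each fiber of $\rho$ the energy has a nondegenerate minimum in $Y$, with value $L^2/m$. So $K$ is a nondegenerate critical manifold of $L|_Y$. It is essential by Lemma~\ref{lem:conley}~b), applied to a tubular neighborhood of $K$.

A diameter of $\Om$ maximizes the distance between two boundary points. It is therefore orthogonal to $\pa\Om$, and the diameters form a compact set $\cK$ of orthogonal chords. Consider the submersion $x\mapsto(x_1,x_{m-1})$. On each fiber, $F$ has a critical point where the vertices are equally spaced on the segment $[x_1,x_{m-1}]$. In complex notation its Hessian is a positive multiple of $-\Re\big[\sum(u_{\nu+1}-u_\nu)^2/(x_{m-1}-x_1)^2\big]$, which is nondegenerate on the space $u_1=u_{m-1}=0$. Extending the segment in both directions up to $\pa\Om$, we see that $L\le\operatorname{diam}\Om$ for this polygon. By the inequality between the arithmetic and geometric means, $F\le\log(\operatorname{diam}\Om/m)$ there, with equality exactly on $K$. Lemmas~\ref{lem:essential}~(i) and \ref{lem:conley}~b) finish the proof.
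\end{proof}

For the sphere we use the following consequence of Grayson's theorem on curve shortening \cite{Grayson}; see \cite[Theorem~1.2]{DMMS}. Embedded loops are smooth and carry the $\cC^\infty$ topology.

\begin{quote}
(G) Let $\Si$ be closed and orientable. For $\la,\eps>0$ there is $\de>0$ with the following property. Every compact family of embedded loops of length less than $\la+\de$ can be deformed, through embedded loops and without increasing lengths, into a family in which each loop either has length less than $\la-\de$, or has length within $\eps$ of $\la$ and geodesic curvature bounded by $\eps$.
\end{quote}

\begin{Lem}\label{lem:sphere}
If $\Si$ is a sphere, there is an essential compact set of simple closed geodesics.
\end{Lem}

\begin{proof}
Orient $\Si$ and let $A(c)$ be the area to the left of an embedded loop $c$. There is $\la_0>0$ such that $A(c)\ne\frac12\vol_g(\Si)$ whenever $c$ has length less than $\la_0$. A \emph{sweepout} is a path $(c_s)_{0\le s\le1}$ of embedded loops such that $c_0,c_1$ have length less than $\la_0/2$ and $A(c_0)<\frac12\vol_g(\Si)<A(c_1)$. Let $\la\ge\la_0$ be the infimum over all sweepouts of their maximal length. Let $\cK$ be the set of all simple closed geodesics of length $\la$.

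Consider embedded loops of constant speed whose lengths tend to $\la$ and whose geodesic curvatures tend to $0$. A subsequence converges in $\cC^1$ to a closed geodesic without transversal self-intersections, hence to a cover of a simple one. The cover has degree one, because an embedded loop in an annulus winds at most once around it. So $\cK$ is compact. Moreover, by (G), for every $\cC^1$-neighborhood of $\cK$ there are $0<\de<\la/2$ and a sweepout $(c_s)$ by loops of constant speed such that all $c_s$ of length at least $\la-\de$ lie in this neighborhood. In particular $\cK\ne\emptyset$.

Fix a small open neighborhood $V$ of $K$ in $Y$. The critical points of $L|_V$ at the level $\la$ are closed geodesics close to $\cK$. They are simple, so they form the set $K$. We verify condition (ii) of Lemma~\ref{lem:essential} for a given neighborhood $V'\subset V$ of $K$. Choose the sweepout so that $y_s=\rho(x(c_s))\in V'$ whenever $c_s$ has length at least $\la-\de$. The parameters for which the length is at least $\la$ are covered by finitely many disjoint intervals $(s_0,s_1)$ on which it exceeds $\la-\de$, and at whose ends it equals $\la-\de$. Then $L(y_{s_0}),L(y_{s_1})<\la$.

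Suppose that, for each of these intervals, $y_{s_0}$ and $y_{s_1}$ can be joined in $V\cap\{L<\la\}$. We connect $c_{s_0}$ to the polygon $x(c_{s_0})$ by replacing growing initial parts of its $m$ subarcs with shortest geodesics. We continue to $y_{s_0}$ by the deformation of Lemma~\ref{lem:slide}, then to $y_{s_1}$, and in the same way back to $c_{s_1}$. This is a path of piecewise smooth loops of length less than $\la$, continuous in $W^{1,1}$. Each of them is close to an element of $\cK$ in the Lipschitz norm. Convolve these loops in $\R^d$ with a narrow kernel and project back to $\Si$, letting the width of the kernel tend to zero at the two ends of the path. We obtain a path of embedded loops of length less than $\la$ from $c_{s_0}$ to $c_{s_1}$. These replacements produce a sweepout of maximal length less than $\la$, which is impossible. So (ii) holds, and Lemmas~\ref{lem:essential} and \ref{lem:slide} apply.
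\end{proof}

\section{The Hamiltonian near a curve}\label{sec:hamiltonian}
Let $n$ be even. For a sequence $u:\Z/n\Z\to\C$ we write $u_j'=n(u_{j+1}-u_j)$. The $\ell^r$ norms $\|\cdot\|_r$ are not normalized. We put
\[
 \|u\|=\|u\|_2+\|u'\|_2,\qquad |u|_\Lip=\|u\|_\infty+\|u'\|_\infty .
\]
Then $|u|_\Lip\le\|u\|$ and $\|u\|_\infty\le n^{-1}(\|u\|_1+\|u'\|_1)\le n^{-1/2}\|u\|$. A sequence $z$ is a \emph{$\La$-chain} if
\[
 |z_j'|\le\La,\qquad n|z_i-z_j|\ge\La^{-1}\dist(i,j)\qquad\text{for all $i,j$,}
\]
where $\dist$ is the cyclic distance. We measure the oscillation of $z'$ by
\[
 o_{i,k}=\max_{0\le l\le k}|z'_{i+l}-z'_i|,\qquad \om_r(z)=\sum_{k=1}^{n/2}k^{-2}\|o_{\cdot,k}\|_r\quad(r=2,\infty).
\]
The singular part of the Hamiltonian will be
\[
 W(z)=-\sum_{i\ne j}(-1)^{i+j}\log|z_i-z_j| .
\]
The next lemma is the main estimate of the paper. Its constants do not depend on the number of vortices.

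\begin{Lem}\label{lem:W}
Let $z$ be a $\La$-chain, and let $a=u'/z'$ and $b=v'/z'$. For all large $n$ we have, with $C=C(\La)$,
\begin{align}
 &\Big|dW(z)[u]-\Re\sum_ja_j\Big|\le C\om_2(z)\|a\|_2,\label{eq:W1}\\
 &|d^2W(z)[u,v]|\le C\|a\|_2\|b\|_2,\label{eq:W2}\\
 &d^2W(z)[u,v]\le-\tfrac12\|a\|_2^2+C\|a\|_2\big(\|b-\bar a\|_2+\om_\infty(z)\|a\|_2\big).\label{eq:W3}
\end{align}
\end{Lem}

\begin{proof}
For any array put $\Box\Phi_{ij}=\Phi_{i+1,j+1}-\Phi_{i+1,j}-\Phi_{i,j+1}+\Phi_{ij}$. Since $n$ is even,
\begin{equation}\label{eq:box}
 \sum_{i,j}(-1)^{i+j}\Phi_{ij}=\frac14\sum_{i,j}(-1)^{i+j}\Box\Phi_{ij}.
\end{equation}
We apply this to $\Phi_{ij}=-\log|z_i-z_j|$, $\Phi_{ii}=0$. With $w_{i,k}=\Box\Phi_{i,i+k}$ we obtain
\begin{equation}\label{eq:dipoles}
 W=\frac14\sum_{-n/2<k\le n/2}(-1)^k\sum_iw_{i,|k|}.
\end{equation}
Here $w_{i,0}=2\log|z_{i+1}-z_i|$,
\[
 w_{i,1}=\log|z_{i+2}-z_i|-\log|z_{i+1}-z_i|-\log|z_{i+2}-z_{i+1}|,
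\]
and for $2\le k\le n/2$
\[
 w_{i,k}=\log|1-X|,\qquad X=\frac{(z_{i+1}-z_i)(z_{i+k+1}-z_{i+k})}{(z_{i+k}-z_i)(z_{i+k+1}-z_{i+1})} .
\]
The chain condition gives $|X|\le Ck^{-2}$. It also gives $|1-X|\ge1/C$, because $1-X$ has the same denominator as $X$ and the numerator $(z_{i+k}-z_{i+1})(z_{i+k+1}-z_i)$.

The logarithmic derivative of $z_{i+k}-z_i$ in the direction $u$ is
\begin{equation}\label{eq:U}
 U_{i,k}=\frac{u_{i+k}-u_i}{z_{i+k}-z_i}=\sum_{l=0}^{k-1}\frac{z'_{i+l}}{z_i'+\dots+z'_{i+k-1}}\,a_{i+l}.
\end{equation}
Define $V_{i,k}$ from $b$ in the same way. Put $M(a)=a_i+a_{i+k}-U_{i,k}-U_{i+1,k}$ and
\[
 Q(a,b)=a_ib_i+a_{i+k}b_{i+k}-U_{i,k}V_{i,k}-U_{i+1,k}V_{i+1,k}.
\]
For $k\ge2$ differentiation yields
\begin{equation}\label{eq:dw}
\begin{aligned}
 dw_{i,k}[u]&=-\Re\Big[\frac X{1-X}M(a)\Big],\\
 d^2w_{i,k}[u,v]&=\Re\Big[\frac X{1-X}Q(a,b)-\frac X{(1-X)^2}M(a)M(b)\Big].
\end{aligned}
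\end{equation}
The derivatives of $w_{i,0}$ and $w_{i,1}$ involve only $a_i,a_{i+1},U_{i,2}$ and their counterparts for $b$. Through the last expression in \eqref{eq:U}, all these formulas make sense for arbitrary sequences $a,b$. Set
\[
 a^*_{i,k}=|a_i|+|a_{i+k}|+\frac1k\sum_{l=0}^k|a_{i+l}|,\qquad\text{so that}\qquad\|a^*_{\cdot,k}\|_2\le4\|a\|_2 .
\]
Then $|d^2w_{i,k}|\le Ck^{-2}a^*_{i,k}b^*_{i,k}$ for $k\ge1$. Summation gives \eqref{eq:W2}, for arbitrary $a,b$. It therefore suffices to prove \eqref{eq:W3} with $b=\bar a$.

We now compare with a straight, equally spaced row. The coefficients in \eqref{eq:U} are $k^{-1}(1+O(o_{i,k}))$, and $X=k^{-2}(1+O(o_{i,k}))$. Replace them by $k^{-1}$ and $k^{-2}$. For $k\ge1$ this changes $dw_{i,k}$ by at most $Ck^{-2}o_{i,k}a^*_{i,k}$, and $d^2w_{i,k}$ by at most $Ck^{-2}o_{i,k}(a^*_{i,k})^2$. The total errors are bounded by $C\om_2(z)\|a\|_2$ and $C\om_\infty(z)\|a\|_2^2$.

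After the replacement, $\sum_idw_{i,k}$ equals $2\Re\sum a_j$ for $k=0$, equals $-\Re\sum a_j$ for $k=1$, and vanishes for $k\ge2$. Together with \eqref{eq:dipoles} this proves \eqref{eq:W1}.

The second derivative of $\Phi_{i,i+k}$ is $\Re(U_{i,k}V_{i,k})$. So, after the replacement and for $b=\bar a$, we have $\sum_id^2w_{i,k}=2S_k-S_{k-1}-S_{k+1}$, where
\[
 S_k=\sum_i\Big|\frac1k\sum_{l=0}^{k-1}a_{i+l}\Big|^2,\qquad S_0=0,\qquad S_{-k}=S_k .
\]
The discrete Fourier transform diagonalizes $S_k$. Its symbol on $|\xi|\le\pi$ is $s_k(\xi)=\sin^2(k\xi/2)/(k^2\sin^2(\xi/2))$, with $s_0=0$. Hence the quadratic form obtained from $d^2W$ has the symbol
\[
 q_n(\xi)=\frac14\sum_{-n/2<k\le n/2}(-1)^k\big(2s_k-s_{k-1}-s_{k+1}\big)(\xi).
\]
The terms with $|k|\ge2$ are $O(k^{-2})$ uniformly in $\xi$, as one sees from \eqref{eq:dw} for the straight row and $a_j=e^{\mathrm{i}j\xi}$. Thus $q_n$ converges uniformly to a continuous function $q$. For $\xi\ne0$ we may rearrange the series, and
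\[
 q(\xi)=\sum_{k\ne0}(-1)^ks_k(\xi)=\frac1{4\sin^2(\xi/2)}\sum_{k\ne0}(-1)^k\frac{2-2\cos k\xi}{k^2}
 =-\frac{\xi^2}{4\sin^2(\xi/2)}\le-1 .
\]
So $q_n\le-\frac12$ for large $n$, and \eqref{eq:W3} follows.
\end{proof}

The regular part of $G$ is negligible along a chain.

\begin{Lem}\label{lem:P}
Let $A\subset\C$ be open, let $R:A\times A\to\R$ be smooth, and put $P(z)=\sum_{i,j}(-1)^{i+j}R(z_i,z_j)$. For $\La$-chains in a fixed compact subset of $A$ and large $n$ we have
\[
 |dP(z)[u]|\le Cn^{-1/2}\|u\|,\qquad |d^2P(z)[u,v]|\le Cn^{-1}\|u\|\|v\| .
\]
\end{Lem}

\begin{proof}
Up to interchanging $i$ and $j$, the derivatives are alternating sums of terms $T(z_i,z_j)[u_i]$, $T(z_i,z_j)[u_i,v_i]$ and $T(z_i,z_j)[u_i,v_j]$, where $T$ is a derivative of $R$. Put $\hat u=|u|+|u'|$. Applying $\Box$ to these terms gives $O(n^{-2}\hat u_i)$, $O(n^{-2}\hat u_i\hat v_i)$ and $O(n^{-2}\hat u_i\hat v_j)$. Now use \eqref{eq:box} and the Cauchy-Schwarz inequality.
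\end{proof}

Next we express $H$ through $W$ and $P$. Let $c$ be an injective regular $\cC^1$ curve, transversal to $\pa\Si$ if it is an arc. There are three cases.

\emph{Two-sided closed curves.} An annular neighborhood of $c$ is conformally equivalent to a domain $A\subset\C$. In this coordinate $g=e^{2\phi}|dz|^2$ and $2\pi G(z,w)=-\log|z-w|+R(z,w)$. The function $R$ is smooth, since its Laplacians in $z$ and in $w$ are smooth. Moreover $-2\pi h(z,z)=R(z,z)+\phi(z)$. Put $n=N$, let $z_j$ be the coordinate of $p_j$, and let $\hat c$ be the curve $c$ in this coordinate. Then
\begin{equation}\label{eq:chart}
 \frac{2\pi}NH(p)=\frac1n\cH(z),\qquad\cH(z):=W(z)+P(z)+\sum_{j\in\Z/n\Z}\phi(z_j).
\end{equation}
We let $\cE$ be the real vector space of all sequences.

\emph{Arcs.} Choose a smoothly bounded closed disc in $\Si$ which is a neighborhood of $c$ and meets $\pa\Si$ in two intervals. Map it conformally onto the upper half-plane, so that these intervals go to bounded parts of $\R$. The map is smooth up to the boundary. Near $c$ we have $g=e^{2\phi}|dz|^2$ and
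\[
 2\pi G(z,w)=-\log|z-w|+\log|z-\bar w|+2R(z,w).
\]
Here $R$ is harmonic in each variable, bounded by the maximum principle, and zero if $z$ or $w$ is real. Its odd extension in both variables is therefore smooth on $A\times A$, where $A$ is a symmetric neighborhood of the curve and its mirror image. We extend $\phi$ evenly. It is then Lipschitz, and smooth up to $\R$ from either side.

Put $n=2N$, let $z_j$ be the coordinate of $p_j$ for $1\le j\le N$, and add the mirror images $z_{1-j}=\bar z_j$. The signs still alternate, and \eqref{eq:chart} holds again. In this case $\cE$ is the space of sequences with $u_{1-j}=\bar u_j$. We let $\hat c:\R/\Z\to A$ be the doubled curve: $\hat c(\theta)$ is the coordinate of $c(2\theta)$ for $0\le\theta\le\frac12$, and $\hat c(-\theta)=\overline{\hat c(\theta)}$. If $c$ is a simple geodesic, then $\hat c$ is of class $\cC^{1,1}$, because $c$ is orthogonal to $\pa\Si$.

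\emph{One-sided closed curves.} Let $\wt\Si$ be the orientation cover, with deck transformation $\iota$ and Green function $\wt G$. Then $G$ lifts to $\wt G(p,q)+\wt G(p,\iota q)$. The curve $c$, traversed twice, lifts to an injective two-sided curve. A configuration $p$ near $c$ lifts to $2N$ points with $\wt p_{j+N}=\iota\wt p_j$. Since $N$ is even,
\begin{equation}\label{eq:cover}
 H(p)=\tfrac12\wt H(\wt p),
\end{equation}
where $\wt H$ is the Hamiltonian of $\wt\Si$. By symmetry, $p$ is critical for $H$ if and only if $\wt p$ is critical for $\wt H$.

In the first two cases put $\theta_j=(j-\frac12)/n$ and $z^c_j=\hat c(\theta_j)$. The quantities $D_N(p,c)$ and $|z-z^c|_\Lip$ are comparable, uniformly in $N$, as long as one of them is small. This is the chain rule for difference quotients. The additional term of $D_N$ for arcs corresponds to $z_0'$ and $z_N'$, because the distance to $\pa\Si$ is $\Im z$ times a smooth positive function.

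There are $\La,\eps_0>0$ such that every $z\in\cE$ with $|z-z^c|_\Lip\le\eps_0$ is a $\La$-chain in a fixed compact subset of $A$. For arcs this implies $z_j\ne\bar z_j$. So each $z_j$ stays in the same open half-plane as $z_j^c$, and $\cH$ is smooth on this convex set. Finally, in the coordinate $z$ the first variation of \eqref{eq:E} is
\begin{equation}\label{e:dE}
 dE(c)[v]=\int_0^1\Big(\Re\frac{\dot v}{\dot{\hat c}}+d\phi(\hat c)[v]\Big)\,d\theta .
\end{equation}
For arcs we require $v(-\theta)=\overline{v(\theta)}$, which says that the ends move in $\pa\Si$.

\section{Proofs of the critical point theorems}\label{sec:proofs}
We use the notation of Section~\ref{sec:polygons}. For $\nu\in I$ put $j_\nu=\lceil\nu N/m\rceil$, and let $\Pi_N(p)=(p_{j_\nu})_{\nu\in I}$.

\begin{Prop}\label{prop:reduction}
Let $\cK$ be a compact set of simple geodesics. For all large $m$ and every $\eps>0$ there are an open neighborhood $V$ of $K$ in $\Si^I$ and, for all large $N$, smooth sections $\si_N:V\to\cF_N\Si$ of $\Pi_N$ with the following properties.
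\begin{itemize}
\item[(i)] $\si_N(x)$ is a nondegenerate critical point of the restriction of $H$ to $\Pi_N^{-1}(x)$.
\item[(ii)] $\min_{\ga\in\cK}D_N(\si_N(x),\ga)\le\eps$ for all $x\in V$.
\item[(iii)] $\frac{2\pi}N\,d(H\circ\si_N)\to dF$ uniformly on $V$ as $N\to\infty$.
\end{itemize}
\end{Prop}

\begin{proof}
Suppose first that $\cK$ contains no one-sided curve. Finitely many of the charts from Section~\ref{sec:hamiltonian} suffice for all $\ga\in\cK$. The constants $\La$, $\eps_0$ and $C$ below are uniform in $\ga$ and do not depend on $m$ or $N$. We call the indices $j_\nu$ \emph{nodes}; for arcs their mirror images $1-j_\nu$ are nodes as well. Let $\cE_0$ be the space of all $u\in\cE$ which vanish at the nodes. Consecutive nodes are at most $2n/m$ apart, so
\begin{equation}\label{eq:poincare}
 \|u\|_2\le\frac2m\|u'\|_2\qquad\text{for $u\in\cE_0$.}
\end{equation}

\emph{Step 1: the Hessian.} Fix $\ga\in\cK$ and let $\cN_\ga=\{z\in\cE:|z-z^\ga|_\Lip\le\eps_0\}$. By \eqref{eq:W2} and Lemma~\ref{lem:P},
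\begin{equation}\label{eq:bounded}
 |d^2\cH(z)[u,v]|\le C\|u\|\|v\|\qquad\text{for $z\in\cN_\ga$, $u,v\in\cE$.}
\end{equation}
Let $J$ be the reflection in the tangent of $\hat\ga$, that is,
\[
 (Ju)_j=\tau_j^2\,\bar u_j,\qquad \tau_j=\dot{\hat\ga}(\theta_j)\big/\big|\dot{\hat\ga}(\theta_j)\big| .
\]
This is a real linear involution of $\cE$ which preserves $\cE_0$. Since $\dot{\hat\ga}$ is Lipschitz, $\|Ju\|\le C\|u\|$. For $z\in\cN_\ga$ we have $z_j'=\dot{\hat\ga}(\theta_j)+O(\eps_0+1/n)$. Hence $a=u'/z'$ and $b=(Ju)'/z'$ satisfy
\[
 \|b-\bar a\|_2\le C(\eps_0+1/n)\|a\|_2+C\|u\|_2 .
\]
Moreover $o_{i,k}\le2\eps_0+Ck/n$, so $\om_\infty(z)\le C(\eps_0+n^{-1}\log n)$. The Hessian of $\sum\phi(z_j)$ is bounded by $C\|u\|_2^2$. Now \eqref{eq:W3}, Lemma~\ref{lem:P} and \eqref{eq:poincare} give, for $u\in\cE_0$,
\[
 d^2\cH(z)[u,Ju]\le\Big(-\frac12+C\Big(\eps_0+\frac1m+\frac{\log n}n\Big)\Big)\|a\|_2^2 .
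\]
We fix $\eps_0$ small and $m$ large. Then there is $\kappa>0$ such that for large $N$
\begin{equation}\label{eq:coercive}
 d^2\cH(z)[u,Ju]\le-\kappa\|u\|^2\qquad\text{for $z\in\cN_\ga$, $u\in\cE_0$.}
\end{equation}
In particular the Hessian is nondegenerate on $\cE_0$. Furthermore, for given values at the nodes there is at most one $z\in\cN_\ga$ with $d\cH(z)|_{\cE_0}=0$. Indeed, if $u$ is the difference of two such points, integrate \eqref{eq:coercive} along the segment between them.

\emph{Step 2: an approximate solution.} For $x$ near $x(\ga)$ let $c$ be the polygon $x$, parametrized with constant speed on each side and with $c(t_{j_\nu})=x_\nu$. Let $\mu_\nu=1/m+O(1/N)$ be the length of the parameter interval of the $\nu$-th side. Then
\[
 E(c)=\sum_\nu\mu_\nu\log(\ell_\nu/\mu_\nu)=:F_N(x),
\]
and $dF_N\to dF$ uniformly. The sides are geodesics, and for arcs the first and last side are orthogonal to $\pa\Si$. So the first variation formula gives
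\begin{equation}\label{eq:firstvar}
 dE(c)[v]=dF_N(x)[\zeta],
\end{equation}
where $\zeta$ consists of the values of $v$ at the vertices.

Let $\eta>0$. If $x$ lies in a small neighborhood of $x(\ga)$, whose size does not depend on $\ga$, and if $N$ is large, then $\hat c$ and $\dot{\hat c}$ are uniformly within $\eta$ of $\hat\ga$ and $\dot{\hat\ga}$. In particular $|z^c-z^\ga|_\Lip\le2\eta$. The function $\dot{\hat c}$ has at most $2m$ jumps. They occur at the nodes and have size at most $2\eta$. Between the nodes $\dot{\hat c}$ is Lipschitz with a uniform constant. A jump affects $o_{i,k}$ for at most $k+1$ values of $i$. Therefore the oscillations of $z^c$ satisfy $\|o_{\cdot,k}\|_2\le Ckn^{-1/2}+Cm\eta\sqrt k$, and
\[
 \om_2(z^c)\le C\big(m\eta+n^{-1/2}\log n\big).
\]
Let $u\in\cE$, and let $v$ be the piecewise linear function with $v(\theta_j)=u_j$. The integral of the integrand in \eqref{e:dE} over $[\theta_j,\theta_{j+1}]$, multiplied by $n$, equals
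\[
 \Re\frac{u_j'}{(z^c)_j'}+d\phi(z^c_j)[u_j]+O\Big(\frac{|u_j|+|u_j'|}n\Big).
\]
For arcs there is an additional error $O(\|u\|_\infty)$ on the two intervals where $\hat c$ crosses $\R$. The errors add up to $O(n^{-1/2}\|u\|)$. By \eqref{eq:W1}, Lemma~\ref{lem:P} and \eqref{eq:firstvar},
\begin{equation}\label{eq:consistent}
 \big|d\cH(z^c)[u]-n\,dF_N(x)[\zeta]\big|\le C\big(m\eta+n^{-1/2}\log n\big)\|u\| ,
\end{equation}
where $\zeta$ consists of the values of $u$ at the nodes $j_\nu$.

\emph{Step 3: the exact solution.} Let $0<r\le\eps_0/2$ and $\eta\le r/2$. For $w\in\cE_0$ with $\|w\|\le r$ we have $z^c+w\in\cN_\ga$. If $\|w\|=r$, then \eqref{eq:coercive} and \eqref{eq:consistent}, with $\zeta=0$, give
\[
 -d\cH(z^c+w)[Jw]\ge\kappa r^2-C\big(m\eta+n^{-1/2}\log n\big)r .
\]
This is positive if $\eta$ is small compared with $r/m$ and $N$ is large. Identify the linear form $u\mapsto-d\cH(z^c+w)[Ju]$ with a vector in $\cE_0$ by the $\ell^2$ product. The resulting vector field has degree one on the ball $\|w\|\le r$. So there is $w$ with
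\[
 d\cH(z^c+w)|_{\cE_0}=0,\qquad\|w\|<r .
\]
Let $\si_N(x)$ be the configuration with coordinates $z=z^c+w$. It satisfies (i). Since $|z-z^\ga|_\Lip\le2r$, it satisfies (ii) if $r$ is small.

This definition does not depend on $\ga$ or on the chart. Indeed, if $x$ is close to both $x(\ga)$ and $x(\ga')$, then $\ga$ and $\ga'$ are $\cC^1$-close. For small $r$ both solutions then lie in $\cN_\ga$, and they agree by Step 1. So $\si_N$ is defined on a neighborhood $V$ of $K$ which does not depend on $N$. It is smooth by uniqueness and the implicit function theorem.

\emph{Step 4: the reduced function.} Given $\zeta\in T_x\Si^I$, let $e\in\cE$ take the values $\zeta$ at the nodes $j_\nu$ and be linear between consecutive nodes. Then $\|e\|\le C_m\sqrt n\,|\zeta|$. The derivative of $z$ in the direction $\zeta$ differs from $e$ by an element of $\cE_0$. Hence, by \eqref{eq:chart}, \eqref{eq:bounded} and \eqref{eq:consistent},
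\[
 \frac{2\pi}Nd(H\circ\si_N)(x)[\zeta]=\frac1nd\cH(z)[e]=\frac1nd\cH(z^c)[e]+O\Big(\frac{\|w\|\|e\|}n\Big)
 =dF_N(x)[\zeta]+O\big(n^{-1/2}|\zeta|\big).
\]
This proves (iii).

\emph{Step 5: one-sided curves.} They form an open and closed subset of $\cK$. Apply Steps 1--4 to their lifts to $\wt\Si$, with $2N$ and $2m$ in place of $N$ and $m$. The involution $(\wt p_j)_j\mapsto(\iota\wt p_{j+N})_j$ preserves $\wt H$ and permutes the nodes. For a lifted polygon it maps the solution of Step 3 to another solution close to the lifted geodesic. By uniqueness the solution is invariant, so it descends to a configuration $\si_N(x)$ in $\Si$. The Hessian is invariant too, hence it remains nondegenerate on the invariant subspace. Now (i)--(iii) follow from \eqref{eq:cover}.
\end{proof}

\begin{Prop}\label{prop:streets}
Every essential compact set $\cK$ of simple geodesics carries vortex streets.
\end{Prop}

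\begin{proof}
Fix $m$ large. Given $\eps>0$, let $V$ be as in Proposition~\ref{prop:reduction}, and let $B\subset V$ be an index neighborhood for $F$. By (iii) and Lemma~\ref{lem:conley}~a), $B$ is an index neighborhood for $H\circ\si_N$ if $N$ is large. By (i), (ii) and Lemma~\ref{lem:conley}~b), $H$ has an index neighborhood inside $\{p:\min_{\ga\in\cK}D_N(p,\ga)<2\eps\}$. The critical points in it form a nonempty stable compact set. Letting $\eps$ tend to zero slowly as $N\to\infty$, we obtain the sets $\cC_N$.
\end{proof}

\begin{altproof}{Theorem~\ref{thm:geodesics}}
Parts a) and b) follow from Lemma~\ref{lem:examples} and Proposition~\ref{prop:streets}.

For c) we may assume, by \eqref{eq:cover}, that $c$ is not one-sided. The coordinates $z$ of $p^N$ are $\La$-chains with $|z-z^c|_\Lip\to0$. The numbers $o_{i,k}$ are bounded. For fixed $k$ they tend to zero uniformly in $i$, apart from $O(k)$ indices near the two crossings of $\R$ if $c$ is an arc. So $n^{-1/2}\om_2(z)\to0$ by dominated convergence. Let $v$ be a piecewise smooth variation as in \eqref{e:dE} and put $u_j=v(\theta_j)$, so that $\|u\|\le C\sqrt n$. By \eqref{eq:W1} and Lemma~\ref{lem:P},
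\[
 0=\frac1nd\cH(z)[u]\to dE(c)[v].
\]
Thus $c$ is a critical point of $E$. This means that $\dot c/|\dot c|_g^2$ is parallel along $c$ and, for an arc, normal to $\pa\Si$ at both ends. Hence $c$ is a simple geodesic.
\end{altproof}

\begin{altproof}{Theorem~\ref{thm:closed}}
If $\Si$ is a sphere, combine Lemma~\ref{lem:sphere} with Proposition~\ref{prop:streets}. Otherwise let $\cK$ be the set of all shortest noncontractible closed curves, parametrized with constant speed. This is a nonempty, compact, locally minimizing set of closed geodesics. They are simple: at a double point such a curve would split into two shorter loops, one of them noncontractible. So Theorem~\ref{thm:geodesics}~a) applies.
\end{altproof}

\begin{altproof}{Theorem~\ref{thm:boundary}}
Case b) follows from Lemma~\ref{lem:examples} and Proposition~\ref{prop:streets}.

In case a), call a path with end points on $\pa\Si$ trivial if it is homotopic, with fixed end points, to a path in $\pa\Si$. Nontrivial paths exist because $\Si$ is not a disc, and short paths are trivial. So the shortest nontrivial paths of constant speed form a nonempty compact set $\cK$. Let $\la>0$ be their length, and let $\ga\in\cK$.

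Suppose that $\ga(\frac12)$ could be joined to $\pa\Si$ by a path of length less than $\la/2$. Together with the two halves of $\ga$, this path would form two paths shorter than $\la$. Both would be trivial, and then so would $\ga$. Hence both halves of $\ga$ are shortest paths to $\pa\Si$, and
\[
 \dist(\ga(t),\pa\Si)=\la\min\{t,1-t\}.
\]
So $\ga$ is an arc, a geodesic, and orthogonal to $\pa\Si$. A double point must have the form $\ga(s)=\ga(1-s)$ with $s<\frac12$. Both halves continue to minimize beyond this point, so they have the same tangent line there; for $s=0$ this follows from orthogonality. Then $\ga(t)=\ga(1-t)$ for all $t$, which contradicts $\dot\ga(\frac12)\ne0$. Thus $\cK$ is a locally minimizing compact set of orthogonal chords, and Theorem~\ref{thm:geodesics}~a) applies.
\end{altproof}

\begin{Rem}\label{rem:weights}
The potentials in Remark~\ref{rem:main}~b) change \eqref{eq:chart} in two ways. First, $\phi$ is replaced by $\phi+\pi(V_++V_-)$, which is the conformal factor of the new metric. Second, the term $\pi\sum_j(-1)^j(V_+-V_-)(z_j)$ is added to $P$. One summation by parts shows that this term satisfies the estimates of Lemma~\ref{lem:P}. No other property of $P$ was used, so the proofs apply without change.
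\end{Rem}

\end{document}
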